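\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[lined,boxed]{algorithm2e}

\newcommand{\gcmc}{\ensuremath{\mathsf{GCMC}}\xspace}
\newcommand{\gc}{\mathcal{C}_G}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{cl}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{assume}{Assumption}

\title{A Simpler Proof for Max-Cut under Graph Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In graph-constrained max-cut (\gcmc), every pair of vertices of a graph $G$ has
a nonnegative weight, and one side of the cut must obey a constraint defined by
$G$. Lee, Nagarajan and Shen gave a $\frac12$-approximation algorithm for the
case where $G$ has bounded treewidth and the constraint has a dynamic program
with boundedly many states. Their proof uses the Sherali-Adams hierarchy to
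obtain joint distributions for pairs of vertices. We give a shorter proof, under
the same hypotheses, that needs no joint distributions. We unfold the dynamic
program into a tree, write a flow on this tree, and bound the contribution of
each pair by its two marginals at the point where its vertices part ways. The
ratio $\frac12$ then comes from a one-line inequality. The algorithm is easily
made deterministic.
\end{abstract}

\section{Introduction}\label{sec:intro}

Max-cut asks for a set of vertices whose boundary has the largest possible
weight. If every set is allowed, a uniformly random set achieves half of the
optimum in expectation, and semidefinite programming achieves a
$0.878$ fraction~\cite{GW95}. The random set is of no use once the solution must
be, for example, connected or independent in a given graph. Such a constraint
ties the decisions at different vertices together, while the factor $\frac12$
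relies on their independence.

Lee, Nagarajan and Shen~\cite{LNS16} showed that the factor $\frac12$ can
nevertheless be achieved for a broad class of constraints on graphs of bounded
treewidth. This paper gives a simpler proof of their theorem.

\paragraph{Problem definition.}
We are given a graph $G=(V,E)$ on $n$ vertices, which determines a nonempty
family $\gc\subseteq 2^V$ of feasible sets, and a rational weight $c_{uv}\ge0$
for each pair $\{u,v\}\subseteq V$. The weights need not be related to $E$. The
\emph{graph-constrained max-cut} problem (\gcmc) is
\[
  \max_{S\in\gc}\; c(\delta S),\qquad\text{where}\quad
  c(\delta S)=\sum_{u\in S,\ v\notin S}c_{uv}.
\]

\subsection{Our Results and Techniques}

The following is the main theorem of~\cite{LNS16} (Theorems~1 and~4 there),
except that the algorithm in that paper is randomized. The precise hypothesis is
Assumption~\ref{as:dp} in \S\ref{sec:prelim}.

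\begin{theorem}[informal]\label{thm:informal}
If $G$ has bounded treewidth and $\gc$ is described by a dynamic program with
boundedly many states per bag, then \gcmc has a deterministic polynomial-time
$\frac12$-approximation algorithm.
\end{theorem}

We start from a bound of Ageev and Sviridenko~\cite{AS99}. If two vertices are
selected independently with probabilities $\alpha$ and $\beta$, then they are
separated with probability at least
$\frac12\min\{\alpha+\beta,\,2-\alpha-\beta\}$. The minimum is concave, and it
equals the cut indicator at $0/1$ points, so it can serve as the objective of a
linear program (LP). Applied directly to \gcmc, this relaxation fails. For
$\gc=\{\emptyset,V\}$, the average of the two solutions receives full credit for
every pair, although no pair can be cut.

The remedy is to apply the bound at the right place. A solution of the dynamic
program is built by making choices and by splitting into subproblems on disjoint
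sets of vertices. Each pair of vertices is split exactly once, and from then on
its two vertices can be treated independently. We therefore give the pair one
Ageev-Sviridenko term for each place where it might be split, using the marginals
conditioned on reaching that place. After multiplication by the probability of
reaching that place, the term is a minimum of two linear functions of a flow.

By comparison, the LP of~\cite{LNS16} has a variable for every assignment of
states to every subset of two root-leaf paths (with their siblings), and
Sherali-Adams constraints~\cite{SA90} to keep these variables consistent. Its
analysis marginalizes these variables, treats two cases according to the
positions of the two vertices in the decomposition, and compares the rounded pair
with an auxiliary correlated pair. None of these steps is needed here. Apart from
solving an LP, the only outside result we use is Bodlaender's balanced tree
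decomposition, which~\cite{LNS16} also uses.

\subsection{Related Work}

The closest work is~\cite{LNS16}, whose journal version~\cite{SLN18} is also
based on the Sherali-Adams hierarchy. Kouteck\'y, Lee, Nagarajan and
Shen~\cite{KLNS18} extended the theorem to monadic second-order (MSO) constraints
and to max-$k$-cut, with the same type of LP and analysis. The method comes from
the $2$-approximation of Gupta, Talwar and Witmer~\cite{GTW13} for sparsest cut on
bounded-treewidth graphs. Later work on that problem~\cite{CMV21} also keeps
variables for pairs of paths.

The individual ingredients of our proof are known. The concave bound and its
factor $\frac12$ are from~\cite{AS99}. Flow formulations of dynamic programs go
back to Martin, Rardin and Campbell~\cite{MRC90}. Unfolding a dynamic program
into a tree and rounding a flow from the top down, in the manner of Garg,
Konjevod and Ravi~\cite{GKR00}, has been used in network
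design~\cite{CDLV17,DKL23}, and Bamas, Li and Rohwedder~\cite{BLR25} developed it
into a general framework. Our rounding is essentially the sampling procedure
of~\cite{LNS16,GTW13}, and our flow variables play the role of their single-path
variables; conditional independence below a branching point is their idea as
well. Our formulas are tree-shaped circuits in Darwiche's decomposable negation
normal form~\cite{Dar01}. Ishihata, Maehara and Rigaux~\cite{IMR18} used this
normal form to maximize monotone submodular functions within a logarithmic
factor.

What we add is the objective of the LP: placing the bound of~\cite{AS99} at the
splitting points makes all two-path variables unnecessary.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Tree decomposition.}
A tree decomposition of $G$ is a rooted tree $\TT$ with a \emph{bag}
$X_i\subseteq V$ at each node $i$, such that both ends of every edge share a bag,
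and the nodes whose bags contain any given vertex form a nonempty subtree. Its
width is $\max_i|X_i|-1$, and the treewidth of $G$ is the least possible width.
We write $r$ for the root of $\TT$, and $V_i$ for the union of the bags at or
below $i$.

\begin{theorem}[Bodlaender~\cite{Bod88,Bod96}]\label{thm:balanced}
Fix $k\ge1$. Given an $n$-vertex graph of treewidth at most $k$, one can compute
in polynomial time a binary tree decomposition of width at most $3k+2$ and depth
$d=O(\log n)$.
\end{theorem}

We fix such a decomposition. After adding leaves with empty bags, every non-leaf
node has exactly two children.

\paragraph{Dynamic program for linear objectives.}
We restate Assumption~1 of~\cite{LNS16}. That paper assumes it for every tree
decomposition; we need it only for $\TT$.

\begin{assume}\label{as:dp}
Each node $i$ has a set $\Sigma_i$ of states. Each state $\sigma\in\Sigma_i$ has
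a set $X_{i,\sigma}\subseteq X_i$, a family $\HH_{i,\sigma}\subseteq2^{V_i}$ and,
if $i$ has children $j,j'$, a set
$\FF_{i,\sigma}\subseteq\Sigma_j\times\Sigma_{j'}$. They satisfy:
\begin{enumerate}
\item $|\Sigma_i|\le t$ and $|\FF_{i,\sigma}|\le p$, for constants $t,p\ge1$.
\item $S\cap X_i=X_{i,\sigma}$ for every $S\in\HH_{i,\sigma}$. In particular, at
  a leaf, $\HH_{i,\sigma}$ is either $\{X_{i,\sigma}\}$ or empty.
\item If $i$ has children $j,j'$, then
  \[
    \HH_{i,\sigma}=\{X_{i,\sigma}\cup S_j\cup S_{j'}\;:\;
    (w,w')\in\FF_{i,\sigma},\ S_j\in\HH_{j,w},\ S_{j'}\in\HH_{j',w'}\}.
  \]
\item $\gc=\bigcup_{\sigma\in\Sigma_r}\HH_{r,\sigma}$.
\end{enumerate}
\end{assume}

As in~\cite{LNS16}, the algorithm has access to $\Sigma_i$, $X_{i,\sigma}$ and
$\FF_{i,\sigma}$, and to the families $\HH_{i,\sigma}$ at the leaves.

\paragraph{Formulas.}
We will use the dynamic program only through the following object.

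\begin{definition}
A \emph{formula} over $V$ is a rooted tree of \emph{gates}. Each gate has a
\emph{scope}, which is a subset of $V$, and the root has scope $V$. There are
three kinds of gate.
\begin{itemize}
\item An \emph{input for $u$} has scope $\{u\}$ and no children. It is marked
  positive or negative.
\item A \emph{choice gate} has zero or more children, all with the same scope as
  the gate itself.
\item A \emph{product gate} has zero or more children, whose scopes are pairwise
  disjoint and together make up its scope. It \emph{splits} the pair $\{u,v\}$ if
  $u$ and $v$ lie in the scopes of different children.
\end{itemize}
A \emph{run} is a subtree that contains the root, exactly one child of each of
its choice gates, and all children of each of its product gates. Its
\emph{output} is the set of vertices for which it contains a positive input.
\end{definition}

Note that a choice gate without children belongs to no run.

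\begin{observation}\label{obs:paths}
In any run, the gates whose scope contains a vertex $u$ form a path from the root
to an input for $u$. Every pair $\{u,v\}$ is split by exactly one gate of the
run.
\end{observation}
\begin{proof}
Scopes can only shrink going down the tree. If a non-input gate of the run has
$u$ in its scope, then so does exactly one of its children in the run. This gives
the path. The paths for $u$ and $v$ end at different inputs, so they diverge at
exactly one gate, and a gate of the run splits $\{u,v\}$ precisely when they
diverge there.
\qed
\end{proof}

\begin{cl}\label{cl:unfold}
Under Assumption~\ref{as:dp}, one can construct in polynomial time a formula over
$V$, with $O(kt(2p)^{d+1})=n^{O(1)}$ gates, whose outputs are exactly the members
of $\gc$.
\end{cl}
\begin{proof}
Let $N_i$ be the set of vertices whose highest bag is at node $i$, and let $W_i$
be the union of these sets over the nodes at or below $i$. Then $W_r=V$. If $i$
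has children $j,j'$, then $W_i$ is the disjoint union of $N_i$, $W_j$ and
$W_{j'}$. A vertex of $W_j$ appears only in bags at or below $j$, so $W_j$ is
disjoint from $X_i\cup V_{j'}$, and symmetrically for $W_{j'}$.

We build, from the leaves up, a formula $\Phi_{i,\sigma}$ over $W_i$ whose outputs
are the sets $S\cap W_i$ with $S\in\HH_{i,\sigma}$. Its root is a choice gate. If
$i$ has children $j,j'$, this gate has one child for each
$(w,w')\in\FF_{i,\sigma}$, namely the product of
\begin{itemize}
\item one input for each $u\in N_i$, which is positive if and only if
  $u\in X_{i,\sigma}$, and
\item fresh copies of $\Phi_{j,w}$ and $\Phi_{j',w'}$.
\end{itemize}
If $i$ is a leaf, the gate has no child when $\HH_{i,\sigma}=\emptyset$, and
otherwise its only child is the product of the inputs above.

The outputs are correct at a leaf by condition~2. At any other node, let
$S=X_{i,\sigma}\cup S_j\cup S_{j'}$ be as in condition~3. Condition~2 (on
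$N_i\subseteq X_i$) and the disjointness noted above (on $W_j$ and $W_{j'}$) give
\[
  S\cap W_i=(X_{i,\sigma}\cap N_i)\cup(S_j\cap W_j)\cup(S_{j'}\cap W_{j'}).
\]
By induction, the right-hand side ranges over exactly the outputs of
$\Phi_{i,\sigma}$. By condition~4, a choice gate with children $\Phi_{r,\sigma}$,
$\sigma\in\Sigma_r$, is the required formula. It contains at most $t(2p)^h$ copies
of formulas $\Phi_{i,\sigma}$ with $i$ at depth $h$, and each copy adds $O(kp)$
gates of its own. Summing over $h\le d$ gives the size bound.
\qed
\end{proof}

\section{Approximation Algorithm for \gcmc}\label{sec:alg}

We can now state Theorem~\ref{thm:informal} precisely.

\begin{theorem}\label{thm:main}
Let $G$ have bounded treewidth and let $\gc$ satisfy Assumption~\ref{as:dp}.
There is a deterministic polynomial-time algorithm that finds $R\in\gc$ with
$c(\delta R)\ge\frac12\max_{S\in\gc}c(\delta S)$.
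\end{theorem}

\paragraph{Algorithm outline:}
We construct the formula of Claim~\ref{cl:unfold}, solve an LP for a fractional
run, and sample a run from it. The graph and its decomposition play no further
role.

\subsection{Linear Program}

Each gate $a$ has a variable $y_a$, which represents the event that $a$ belongs
to the run. For a vertex $u$ in the scope of $a$, we abbreviate
\[
  x_{a,u}=\sum\{\,y_b: b\text{ is a positive input for $u$ below }a\,\}.
\]
Let $A_{uv}$ be the set of gates that split $\{u,v\}$. For each $a\in A_{uv}$, a
variable $z_{a,uv}$ represents the event that $a$ belongs to the run and the pair
is cut.
\begin{align}
\text{maximize}\quad&\sum_{\{u,v\}}c_{uv}\sum_{a\in A_{uv}}z_{a,uv}
  \tag{LP}\label{LP}\\
&y_{\mathrm{root}}=1,\qquad y\ge0;\label{c:root}\\
&y_a=\sum_{b\text{ child of }a}y_b
  \qquad\text{for each choice gate }a;\label{c:choice}\\
&y_b=y_a
  \qquad\text{for each child $b$ of a product gate }a;\label{c:product}\\
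&z_{a,uv}\le\min\{x_{a,u}+x_{a,v},\ 2y_a-x_{a,u}-x_{a,v}\}
  \qquad\text{for }a\in A_{uv}.\label{c:cut}
\end{align}
Constraint~\eqref{c:cut} stands for two linear inequalities, so the LP has
polynomial size. Averaging the two gives $z_{a,uv}\le y_a\le1$, so its value is
bounded.

\subsection{The Rounding Algorithm}

\begin{algorithm}[H]
\LinesNumbered
\KwIn{A vector $y$ satisfying \eqref{c:root}--\eqref{c:product}.}
\KwOut{A set $R\in\gc$.}
Independently at each choice gate $a$ with $y_a>0$, select one child, taking $b$
with probability $y_b/y_a$\;
Starting at the root, visit the selected child of each visited choice gate and
all children of each visited product gate\;
\Return the output $R$ of the resulting run\;
\caption{Rounding \eqref{LP}}\label{alg:round}
\end{algorithm}

\medskip
By~\eqref{c:choice}, the probabilities at each gate in the first step sum to one.
Only gates with $y_a>0$ are visited, so every visited choice gate has a selected
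child. The visited gates therefore form a run, and $R\in\gc$ always holds.

\subsection{Algorithm Analysis}

\begin{lemma}\label{lem:relax}
The value of \eqref{LP} is at least $c(\delta S)$ for every $S\in\gc$.
\end{lemma}
\begin{proof}
Let $y$ be the indicator vector of a run with output $S$, and let $z$ satisfy
\eqref{c:cut} with equality. This solution is feasible. Fix a pair $\{u,v\}$. If
$a\in A_{uv}$ is outside the run, then so is everything below it, and
$z_{a,uv}=0$. By Observation~\ref{obs:paths}, exactly one $a\in A_{uv}$ is in the
run, and for this gate $x_{a,u}+x_{a,v}=|S\cap\{u,v\}|$. Hence $z_{a,uv}$ is $1$ if
$S$ cuts the pair and $0$ otherwise.
\qed
\end{proof}

\begin{lemma}\label{lem:round}
For every feasible solution $(y,z)$ of \eqref{LP} and every pair $\{u,v\}$,
\begin{equation}\label{eq:cutprob}
\Pr[R\text{ cuts }\{u,v\}]
=\sum_{a\in A_{uv}:\,y_a>0}
  \Bigl(x_{a,u}+x_{a,v}-\frac{2x_{a,u}x_{a,v}}{y_a}\Bigr)
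\;\ge\;\frac12\sum_{a\in A_{uv}}z_{a,uv}.
\end{equation}
The equality uses only \eqref{c:root}--\eqref{c:product}.
\end{lemma}
\begin{proof}
By induction from the root, each gate $a$ is visited with probability $y_a$.
Condition on a visit to a gate $a\in A_{uv}$ with $y_a>0$; this event depends only
on the selections above $a$. By Observation~\ref{obs:paths}, exactly one input
for $u$ is visited, and it lies below $a$. Each input $b$ below $a$ is visited
with conditional probability $y_b/y_a$. So $u\in R$ with conditional probability
$\alpha=x_{a,u}/y_a$, and likewise $v\in R$ with conditional probability
$\beta=x_{a,v}/y_a$. These two events are decided by the selections in the
subtrees of two different children of $a$, so they are conditionally independent.
The pair is thus cut with conditional probability $\alpha+\beta-2\alpha\beta$.
Exactly one gate of $A_{uv}$ is visited, so multiplying by $y_a$ and summing over
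$a$ gives the equality.

For the inequality, put $s=\alpha+\beta\in[0,2]$. Since $4\alpha\beta\le s^2$ and
$\max\{s,2-s\}\ge1$,
\[
  \alpha+\beta-2\alpha\beta\;\ge\;\tfrac12\,s(2-s)\;\ge\;\tfrac12\min\{s,\,2-s\}.
\]
Multiplying by $y_a$ and using~\eqref{c:cut} shows that the term of $a$ is at
least $\frac12z_{a,uv}$. The gates with $y_a=0$ have $z_{a,uv}\le0$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Apply Algorithm~\ref{alg:round} to an optimal solution of \eqref{LP}. By
Lemmas~\ref{lem:round} and~\ref{lem:relax}, the expectation of $c(\delta R)$ is at
least $\frac12\max_{S\in\gc}c(\delta S)$. This is the theorem of~\cite{LNS16}.

To remove the randomness, fix the selections one at a time, always taking an
outcome that maximizes the conditional expectation of $c(\delta R)$. This
expectation never decreases, and it can be computed in polynomial time. Indeed,
with some selections fixed, the probabilities $y'_a$ of visiting the gates are
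products along root paths and satisfy \eqref{c:root}--\eqref{c:product}. The
conditioned run has the same distribution as Algorithm~\ref{alg:round} on $y'$,
so the equality in~\eqref{eq:cutprob} applies.
\qed
\end{proof}

\section{Applications}\label{sec:appl}

Since Assumption~\ref{as:dp} is unchanged, Theorem~\ref{thm:main} applies to every
constraint for which it has been verified. Dynamic programs for independent set,
vertex cover, dominating set and connectivity are given in~\cite{LNS16,SLN18}.
In~\cite{KLNS18}, max-cut under any fixed MSO constraint on a bounded-treewidth
graph is reduced to an instance satisfying the assumption.

Section~\ref{sec:alg} used nothing about the formula except its size. It
therefore gives a $\frac12$-approximation for max-cut over the outputs of any
formula, in time polynomial in the size of the formula and the weights. In
particular, if $t$ and $p$ are polynomial in $n$ rather than constant, then
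Claim~\ref{cl:unfold} produces $n^{O(\log n)}$ gates. This recovers the
quasi-polynomial-time variant of the theorem noted in~\cite{LNS16}.

\end{document}
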